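\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec,tikz}
\usepackage[margin=1.1in]{geometry}

\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}

\title{\textsc{Stabilizing a Rigid Formation over an\\ Arbitrary Directed Graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

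\begin{abstract}
We determine in this paper the directed graphs over which a distance-based formation with a generic target can be locally exponentially stabilized. Each agent sees only its out-neighbors, works in its own frame, and stops when its own distances are met. Stabilizing laws were known for minimally persistent graphs in the plane, and in space only for special families such as acyclic graphs. We give a necessary and sufficient condition for all directed graphs in all dimensions. In dimension $k=2$ or $3$, the condition is that the graph has at most one leader and contains a spanning rigid subgraph with out-degrees at most $k$. In particular, a persistent formation in space is stabilizable if and only if it is structurally persistent. The obstruction to stabilization is tied to the fact that non-reciprocal interactions can propel a formation as a rigid body. We further show that one scalar gain per edge suffices in the plane, and that in every dimension, every rigid graph has an orientation which is stabilizable by scalar gains.
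\end{abstract}

\section{Introduction}

In a directed formation, a prescribed distance is the responsibility of the agent that measures it: agent $i$ watches agent $j$, and agent $j$ need not know that it is being watched. The difficulties that cycles cause in such formations were pointed out in~\cite{BS03}; see~\cite{OPA15} for a survey of later work. The theory of persistence~\cite{HADB07,YHFAB07} tells when the tasks of the agents are geometrically consistent. It does not tell whether feedback can restore the shape after a disturbance. For undirected graphs, rigidity guarantees that it can~\cite{KBF09}. For directed graphs with cycles, the question has remained open outside a few families. We answer it here for every directed graph and every generic target. See Fig.~\ref{fig:nine} for a formation to which the answer applies.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.4,>=stealth,shorten >=1pt,
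  every node/.style={circle,draw,inner sep=1.5pt}]
\foreach \i in {1,...,7} \node (\i) at (\i,0) {\i};
\node (8) at (3.5,1.8) {8};
\node (9) at (3.5,-1.8) {9};
\draw[->,very thick] (8)--(9);
\foreach \i in {1,3,5,7} {\draw[->] (\i)--(8); \draw[->] (\i)--(9);}
\foreach \i/\a/\b in {2/1/3,4/3/5,6/5/7}
  {\draw[->] (\i)--(\a); \draw[->] (\i)--(\b); \draw[->] (\i)--(8); \draw[->] (9)--(\i);}
\end{tikzpicture}
\caption{\small A leaderless formation with cycles in $\R^3$. It is stabilizable by Theorem~\ref{thm:main}, but not by laws under which each agent moves in the span of the relative positions it measures (Example~\ref{ex:nine}).}
\label{fig:nine}
\end{figure}

To state the problem precisely, let $D=(V,E)$ be a directed graph with $V=\{1,\ldots,n\}$, and let $x_i\in\R^k$ be the position of agent $i$. For an arc $e=(i\to j)$, set $z_e:=x_j-x_i$, let $\ell_e$ be the target length, and let $\sigma_e:=\frac12(\|z_e\|^2-\ell_e^2)$ be the error. With $E_i^+$ the set of arcs leaving $i$, the agents obey
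\begin{equation}\label{eq:model}
\dot x_i=u_i\big((z_e)_{e\in E_i^+}\big),\qquad i=1,\ldots,n,
\end{equation}
where $u_i$ commutes with rotations and vanishes when the errors of agent $i$ vanish. The simplest example has one scalar gain per arc:
\begin{equation}\label{eq:scalar}
\dot x_i=\sum_{e\in E_i^+}\kappa_e\,\sigma_e\,z_e .
\end{equation}
We ask for which $D$ the $u_i$'s can be chosen so that the target shape is exponentially stable.

In the plane, stabilizing gain matrices for minimally persistent graphs were constructed by Yu, Anderson, Dasgupta and Fidan~\cite{YADF09} in the leader--first-follower case, and by Summers, Yu, Dasgupta and Anderson~\cite{SYDA11} in the remaining cases. Their method, which we also use, is to exhibit a nested sequence of nonzero minors and then apply a theorem of Fisher and Fuller~\cite{FF58}. Their construction of the minors is specific to the plane. In space, results are available for special families, such as the graphs grown by vertex additions~\cite{ZQKL19}. The closest recent work is that of Theran, Zelazo, Dewar and Schulze~\cite{TZDS26}; see also~\cite{TZS25}. They characterize the stability of~\eqref{eq:scalar} at a given target by a spectral condition, and give a combinatorial answer for acyclic graphs. They also prove that every rigid graph has an orientation satisfying a necessary condition for stability, called admissibility, and they search for gains by a semidefinite program based on a sufficient condition. To our knowledge, it was not known whether all structurally persistent formations in space are stabilizable, nor whether every rigid graph has an orientation for which stabilizing scalar gains exist. We prove both statements.

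Our interpretation of the obstruction to stabilization draws on Chen, Belabbas and Ba\c sar~\cite{CBB17}. They showed that non-reciprocal forces along a few edges can add up to a rigid motion of the whole formation, and they used this effect, observed as a lack of robustness in~\cite{MBMSA16}, to steer it (see also~\cite{MJC16}). We use the effect in the opposite direction. A combination of forces that yields a rigid motion changes no distance, and hence makes a certain minor vanish. This identifies the obstruction to stabilization. To obtain the nested minors, we show that the construction of the sequence can get stuck only at a nonzero minor which factors over the agents. After flattening the configuration, the corresponding forces add up to a translation, so that the minor tends to zero while its factors do not. The argument uses no combinatorial description of rigidity, and thus works in every dimension.

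Section~\ref{sec:main} contains the definitions and the main theorem. In Section~\ref{sec:minors}, we construct the nested minors, and in Section~\ref{sec:proof} we prove the theorem. Section~\ref{sec:scalar} deals with scalar gains and with robustness to mismatches. Two supporting propositions are proved in the Appendix.

\section{Stabilizability of Directed Formations}\label{sec:main}

\subsection{Preliminaries}

\subsubsection{Digraphs and configurations.}
Throughout, $k\ge2$ and $n\ge k+1$. The digraph $D$ has no loops and no repeated arcs, but may contain both $i\to j$ and $j\to i$. We let $d_i:=|E_i^+|$, and call $i$ a {\bf leader} if $d_i=0$. For $B\subseteq E$, we denote by $B_i^+$ (resp.\ $B_i^-$) the set of arcs of $B$ leaving (resp.\ entering) $i$, and write $b_i:=|B_i^+|$.

A configuration is a point $p=(x_1,\ldots,x_n)\in\R^{kn}$. Its orbit under the group $\SE(k)$ of rigid motions is denoted by $O_p$. The tangent space of $O_p$ at $p$ is
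$$
T_p=\big\{(\Omega x_1+a,\ldots,\Omega x_n+a)\mid \Omega^\top=-\Omega,\ a\in\R^k\big\}.
$$
A statement holds for {\bf generic} $p$ if it holds outside the zero set of a nonzero polynomial depending only on $D$ and $k$. In particular, any $k+1$ points of a generic configuration are affinely independent, and $T_p$ has codimension
$$
r:=kn-k(k+1)/2 .
$$
We fix a generic {\bf target} $q$ and set $\ell_e:=\|z_e(q)\|$.

\subsubsection{Rigidity and persistence.}
The {\bf rigidity matrix} $R=R(p)$ is defined by
$$
(Rv)_e:=\langle z_e,\,v_i-v_j\rangle,\qquad e=(i\to j),\quad v=(v_1,\ldots,v_n)\in\R^{kn}.
$$
Thus $-R$ is the Jacobian of the errors, and $T_p\subseteq\ker R$. A row does not change if its arc is reversed. Let $R_B$ consist of the rows indexed by $B\subseteq E$. The set $B$ is {\bf rigid} if $R_B$ has rank $r$ for generic $p$, so that $\ker R_B=T_p$. It is {\bf minimally rigid} if, in addition, $|B|=r$.

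We recall two characterizations from~\cite{HADB07,YHFAB07}, which the reader may take as definitions. The digraph $D$ is {\bf persistent} if and only if every $B\subseteq E$ with $b_i=\min\{d_i,k\}$ for all $i$ is rigid. For $k=2,3$, it is {\bf structurally persistent} if and only if it is persistent and has at most one leader. The last condition is automatic for $k=2$.

\subsection{Directed formation systems and the main result}

\begin{definition}[Directed formation system]
We call~\eqref{eq:model} a {\bf directed formation system} if each $u_i:(\R^k)^{d_i}\to\R^k$ is continuously differentiable and
\begin{enumerate}
\item[(A1)] $u_i\big((\theta z_e)_e\big)=\theta\,u_i\big((z_e)_e\big)$ for all $\theta\in\SO(k)$;
\item[(A2)] $u_i=0$ whenever $\|z_e\|=\ell_e$ for all $e\in E_i^+$.
\end{enumerate}
\end{definition}

By (A1), each agent can work in a right-handed frame of its own. Condition (A2) says that the task of an agent is specified by its distances, as in persistence theory. It implies that $O_q$ consists of equilibria, so the Jacobian $J$ of~\eqref{eq:model} at $q$ vanishes on $T_q$.

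\begin{definition}[Stabilizability]
The orbit $O_q$ is {\bf exponentially stable} if $J$ has $r$ eigenvalues with negative real parts, that is, if the map induced by $J$ on $\R^{kn}/T_q$ is Hurwitz. We say that $(D,q)$ is {\bf stabilizable} if this holds for some directed formation system.
\end{definition}

This is the usual notion. Near $q$, the system descends to the $r$-dimensional space of orbits, and the induced map is its linearization at the equilibrium $O_q$. Since the speed of the agents is bounded by a multiple of the distance to $O_q$, every trajectory starting near an exponentially stable $O_q$ converges exponentially to a point of $O_q$.

An agent with few out-neighbors cannot single out a direction orthogonal to all of them. Accordingly, we define the space of directions available to agent $i$ by
\begin{equation}\label{eq:U}
U_i:=\begin{cases}\Sp\{z_e(q)\mid e\in E_i^+\}&\text{if } d_i\le k-2,\\ \R^k&\text{if } d_i\ge k-1.\end{cases}
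\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a digraph and $q$ a generic target in $\R^k$.
\begin{enumerate}
\item $(D,q)$ is stabilizable if and only if there are a minimally rigid set $B\subseteq E$ and subspaces $W_i\subseteq U_i$ such that
\begin{equation}\label{eq:criterion}
\dim W_i=b_i\ \text{ for all } i,\qquad (W_1\times\cdots\times W_n)\cap T_q=\{0\}.
\end{equation}
This property does not depend on the generic target. When it holds, the $u_i$'s can be chosen to be polynomials.
\item For $k=2,3$, $(D,q)$ is stabilizable if and only if $D$ has at most one leader and $E$ contains a rigid set with at most $k$ arcs leaving each vertex.
\end{enumerate}
\end{theorem}

Thus, for $k=2,3$, stabilizability is obtained from structural persistence by replacing ``every $B$'' with ``some $B$''. The existence of such a set is a matroid intersection problem, and can be decided from $R(q)$ in polynomial time. The second item gives at once:

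\begin{corollary}
Let $k=2,3$, let $D$ be persistent, and let $q$ be generic. Then $(D,q)$ is stabilizable if and only if $D$ is structurally persistent.
\end{corollary}

\section{Self-Propulsion and Nested Minors}\label{sec:minors}

\subsection{Pulls and regular pairs}

We assign to agent $i$ a finite set $A_i$ of {\bf pulls}, each pull $c$ having a vector $z_c\in\R^k$. There is one pull for each arc $e\in E_i^+$, with vector $z_e$. If $d_i=k-1$, there is one extra pull, whose vector is a new variable $y_i\in\R^k$. Let $A$ be the disjoint union of the $A_i$'s, and let $y$ be the collection of the $y_i$'s. We say that agent $i$ {\bf owns} the arcs in $E_i^+$ and the pulls in $A_i$.

Let $Y=Y(p,y)$ be the $kn\times|A|$ matrix whose column $c\in A_i$ has $z_c$ in the $i$-th block and zeros elsewhere. For $C\subseteq A$, let $Y_C$ consist of the columns indexed by $C$, and let $C_i:=C\cap A_i$. The effect of the pulls on the distances is described by $M:=RY$. For $e=(i\to j)$,
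\begin{equation}\label{eq:M}
M[e,c]=\begin{cases}\langle z_e,z_c\rangle&\text{if } c\in A_i,\\ -\langle z_e,z_c\rangle&\text{if } c\in A_j,\\ 0&\text{otherwise}.\end{cases}
\end{equation}
We write $M[B,C]=R_BY_C$ for a submatrix, and use the same notation for other matrices. If a nontrivial combination of the columns of $Y_C$ is a rigid motion, then its coefficients lie in the kernel of $M[B,C]$. We refer to this as {\bf self-propulsion}.

\begin{definition}[Regular pair]
A pair $(B,C)$, with $B\subseteq E$ and $C\subseteq A$, is {\bf balanced} if $|C_i|=b_i$ for all $i$. Its {\bf size} is $|B|$. It is {\bf regular} if it is balanced and $\det M[B,C]$ is a nonzero polynomial in $(p,y)$. The empty pair is regular.
\end{definition}

In a regular pair, the vectors $z_c$, $c\in C_i$, are generically independent, and hence $b_i\le k$.

\subsection{Flattening lemma}

For $0\le b\le k$, we identify $\R^b$ with the span of the first $b$ coordinate vectors of $\R^k$. Let $B\subseteq E$ satisfy $b_i\le k$ for all $i$. We denote by $\Phi_B(p)$ the restriction of $R_B(p)$ to $\R^{b_1}\times\cdots\times\R^{b_n}$. It is the square submatrix of $R$ with rows $B$ and columns $(i,l)$, $1\le l\le b_i$. For $\epsilon>0$, let $L:=\diag(1,\epsilon,\ldots,\epsilon^{k-1})$, and let $(Lp,Ly)$ be obtained by applying $L$ to every $x_i$ and every $y_i$.

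\begin{lemma}\label{lem:flat}
Let $(B,C)$ be a balanced pair with $b_i\le k$ for all $i$.
\begin{enumerate}
\item For generic $(p,y)$, there are $b_i\times b_i$ matrices $Q_i(\epsilon)$ such that
$$
\lim_{\epsilon\to0}\ M[B,C](Lp,Ly)\,\diag\big(Q_1(\epsilon),\ldots,Q_n(\epsilon)\big)=\Phi_B(p).
$$
In particular, if $\det\Phi_B\not\equiv0$, then $(B,C)$ is regular.
\item If $B$ is nonempty and $|B_i^-|=b_i$ for all $i$, then $\det\Phi_B\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:M}, $M(Lp,Ly)=R(p)(I_n\otimes L^2)Y(p,y)$. Let $Z_i$ be the $k\times b_i$ matrix with columns $z_c$, $c\in C_i$, and let $\bar Z_i$ consist of its first $b_i$ rows. The columns of $Z_i$ are vectors $x_j-x_i$ with distinct $j$'s, and possibly $y_i$, so $\bar Z_i$ is generically invertible. Let $\bar L_i$ be the leading $b_i\times b_i$ block of $L$, and set $Q_i:=\bar Z_i^{-1}\bar L_i^{-2}$. The $(l,s)$ entry of $L^2Z_iQ_i$ is
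$$
\epsilon^{2(l-s)}\big(Z_i\bar Z_i^{-1}\big)_{ls}.
$$
It equals $\delta_{ls}$ if $l\le b_i$, and it tends to zero if $l>b_i$, since $s\le b_i$. The columns of $L^2Z_iQ_i$ thus tend to the first $b_i$ coordinate vectors, which proves the first item.

Under the hypothesis of the second item, both endpoints of any arc of $B$ have $b_i\ge1$. Let $v_i:=(1,0,\ldots,0)$ if $b_i\ge1$, and $v_i:=0$ otherwise. Then $v\neq0$, and $v$ translates all the vertices incident to $B$. Hence $\Phi_Bv=0$.
\end{proof}

\subsection{Deleting an arc and a pull}

The next proposition is the main step of the paper.

\begin{proposition}\label{pro:delete}
Let $(B,C)$ be a nonempty regular pair. Then there are an arc $e\in B$ and a pull $c\in C$ with the same owner such that $(B\setminus\{e\},C\setminus\{c\})$ is regular.
\end{proposition}

\begin{proof}
Let $N:=M[B,C]$, which is invertible over the field of rational functions of $(p,y)$. Suppose that the conclusion fails. By Cramer's rule,
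\begin{equation}\label{eq:zero}
N^{-1}[C_i,B_i^+]=0\qquad\text{for all } i.
\end{equation}
By~\eqref{eq:M}, the columns of $N$ indexed by $C_i$ vanish outside the rows $B_i^+\cup B_i^-$. Set $H_i:=N[B_i^-,C_i]$. In view of~\eqref{eq:zero}, the $(C_i,C_i)$ block of the identity $N^{-1}N=I$ reads
$$
N^{-1}[C_i,B_i^-]\,H_i=I_{b_i}.
$$
Hence $|B_i^-|\ge b_i$ for all $i$. Both sides sum to $|B|$, and therefore
\begin{equation}\label{eq:euler}
|B_i^-|=b_i\quad\text{and}\quad N^{-1}[C_i,B_i^-]=H_i^{-1}\qquad\text{for all } i.
\end{equation}

We next show that $\det N$ factors over the agents. Let $\partial$ be the derivative with respect to any coordinate of $(p,y)$. Jacobi's formula, together with~\eqref{eq:zero} and~\eqref{eq:euler}, gives
$$
\frac{\partial\det N}{\det N}=\tr\big(N^{-1}\partial N\big)=\sum_i\tr\big(H_i^{-1}\partial H_i\big)=\sum_i\frac{\partial\det H_i}{\det H_i},
$$
where an empty determinant is $1$. All the partial derivatives of $\det N/\prod_i\det H_i$ thus vanish, and there is a constant $\gamma\ne0$ such that
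\begin{equation}\label{eq:factor}
\det N=\gamma\prod_i\det H_i
\end{equation}
as polynomials.

Now fix a generic $(p,y)$. Evaluate~\eqref{eq:factor} at $(Lp,Ly)$, multiply both sides by $\prod_i\det Q_i(\epsilon)$, and let $\epsilon\to0$. By the first item of Lemma~\ref{lem:flat},
$$
\det\Phi_B(p)=\gamma\prod_i\det H_i^0,
$$
where $H_i^0$ is the block of $\Phi_B(p)$ with rows $B_i^-$ and columns $(i,1),\ldots,(i,b_i)$. The rows of $H_i^0$ consist of the first $b_i$ coordinates of the vectors $x_j-x_i$, for $(j\to i)\in B$. These $j$'s are distinct, so $\det H_i^0\ne0$, and the right-hand side is nonzero. The left-hand side is zero by~\eqref{eq:euler} and the second item of Lemma~\ref{lem:flat}. This is a contradiction.
\end{proof}

\section{Analysis and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{On the linearized system}

In this subsection, $R=R(q)$. We call a $kn\times|E|$ matrix $K$ a {\bf gain matrix} if, for each $e\in E_i^+$, its column $e$ has a vector $K_e\in U_i$ in the $i$-th block and zeros elsewhere.

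\begin{lemma}\label{lem:lin}
The Jacobian at $q$ of a directed formation system is $J=-KR$ for some gain matrix $K$.
\end{lemma}

\begin{proof}
By (A2), the derivative of $u_i$ at the target vanishes on the tangent space of the product of spheres $\{\|z_e\|=\ell_e\}$. It is therefore of the form $(w_e)_e\mapsto\sum_{e\in E_i^+}\langle z_e,w_e\rangle K_e$ with $K_e\in\R^k$, which gives $J=-KR$.

Let $d_i\le k-2$, and let $S$ be the span of the arguments of $u_i$. By (A1), the value of $u_i$ is fixed by every rotation that fixes $S$ pointwise. Since $\dim S^\perp\ge2$, this value lies in $S$. Now $\ell_e^2K_e$ is the derivative of $u_i$ under a scaling of $z_e$ alone, and such a scaling does not change $S$. Hence $K_e\in U_i$.
\end{proof}

The first condition of the next lemma says that, modulo rigid motions, zero is not a fixed mode in the sense of Wang and Davison~\cite{WD73}.

\begin{lemma}\label{lem:equiv}
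For generic $q$, the following are equivalent:
\begin{enumerate}
\item[(i)] There is a gain matrix $K$ such that $KR$ induces an invertible map on $\R^{kn}/T_q$.
\item[(ii)] There is a regular pair of size $r$.
\item[(iii)] There are a minimally rigid set $B$ and subspaces $W_i\subseteq U_i$ satisfying~\eqref{eq:criterion}.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Choose $y$ so that, for each $i$, the vectors of the pulls in $A_i$ span $U_i$. Then $K=YG$, where $G[c,e]=0$ unless $c$ and $e$ have the same owner. Since $KR$ vanishes on $T_q$, the determinant of the induced map is the $r$-th elementary symmetric function of the eigenvalues of $YGR$. The matrices $YGR$ and $GRY=GM$ have the same nonzero eigenvalues. By the Cauchy--Binet formula, the determinant is thus
$$
\sum_{|C|=r}\det\,(GM)[C,C]=\sum_{|B|=|C|=r}\det G[C,B]\,\det M[B,C].
$$
Some term on the right is nonzero. Since $G$ is block diagonal, $\det G[C,B]\neq0$ forces $(B,C)$ to be balanced. This proves (ii).

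Assume (ii), and let $(B,C)$ be the pair. Since $q$ is generic, there is a $y$ for which $R_BY_C$ is invertible. Then $B$ is minimally rigid, and $W_i:=\Sp\{z_c\mid c\in C_i\}\subseteq U_i$ has dimension $b_i$. The map $R_B$ is injective on $\prod_iW_i$ and zero on $T_q$. This proves (iii).

Assume (iii). Let the vectors $K_e$, $e\in B_i^+$, be a basis of $W_i$, and let $K_e:=0$ for $e\notin B$. If $KRv\in T_q$, then $KRv=0$ by~\eqref{eq:criterion}. Hence $R_Bv=0$, and $v\in T_q$. This proves (i).
\end{proof}

To pass from invertibility to stability, we use the following classical fact. We recall its proof, since it shows how the gains are chosen.

\begin{lemma}[Fisher and Fuller~\cite{FF58}]\label{lem:FF}
If all the leading principal minors of a real square matrix $N$ are nonzero, then there is a real diagonal matrix $\kappa$ such that $-N\kappa$ is Hurwitz.
\end{lemma}

\begin{proof}
Let $N'$ be obtained by deleting the last row and column of $N$, and choose $\kappa'$ for $N'$ by induction. Set $\kappa:=\diag(\kappa',t)$. At $t=0$, the eigenvalues of $N\kappa$ are those of $N'\kappa'$ and a simple zero. For small $t$, the former stay in the open right half-plane, while the latter stays real and has the sign of $t\det N\det\kappa'$. We choose the sign of $t$ to make it positive.
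\end{proof}

Finally, in dimensions two and three, self-propulsion can almost always be avoided:

\begin{proposition}\label{pro:low}
Let $k=2,3$ and let $q$ be generic. Let $B\subseteq E$ be minimally rigid, with $b_i\le k$ for all $i$ and $b_i=0$ for at most one $i$. Then there are subspaces $W_i\subseteq U_i$ satisfying~\eqref{eq:criterion}.
\end{proposition}

The proof is given in Appendix~A.

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the first item. If $(D,q)$ is stabilizable, then condition (i) of Lemma~\ref{lem:equiv} holds by Lemma~\ref{lem:lin}, and hence so does (iii). Moreover, the equivalent condition (ii) does not involve $q$.

Conversely, assume (iii), and let $(B,C)$ be a regular pair of size $r$. Applying Proposition~\ref{pro:delete} repeatedly, we obtain orderings $B=\{e_1,\ldots,e_r\}$ and $C=\{c_1,\ldots,c_r\}$ such that, for every $t$, the arc $e_t$ and the pull $c_t$ have the same owner, and the pair $(\{e_1,\ldots,e_t\},\{c_1,\ldots,c_t\})$ is regular. The product of the determinants of these $r$ pairs is a nonzero polynomial in $(p,y)$. Since $q$ is generic, we can fix $y$ so that the product is nonzero at $(q,y)$. All the leading principal minors of
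$$
N:=\big(M[e_s,c_t](q,y)\big)_{s,t=1}^r
$$
are then nonzero. Let $\kappa=\diag(\kappa_1,\ldots,\kappa_r)$ be given by Lemma~\ref{lem:FF}.

We now realize each pull $c\in A_i$ as a function $\zeta_c$ of the measurements of agent $i$. If $c$ is the pull of an arc $e$, we set $\zeta_c:=z_e$. If $c$ is the extra pull, then $d_i=k-1$. Let $\nu_i$ be the generalized cross product of the vectors $z_e$, $e\in E_i^+$; for $k=2$, it is $z_e$ turned by a right angle. At $q$, these vectors and $\nu_i$ form a basis of $\R^k$. We let $\zeta_c$ be their linear combination, with constant coefficients, which equals $y_i$ at $q$. In both cases, $\zeta_c$ is a polynomial and commutes with rotations. The laws
\begin{equation}\label{eq:law}
u_i:=\sum_{t\,:\,e_t\in E_i^+}\kappa_t\,\sigma_{e_t}\,\zeta_{c_t}
\end{equation}
thus satisfy (A1) and (A2). Their Jacobian at $q$ is $-Y_C\kappa R_B$. Its nonzero eigenvalues are those of $-R_BY_C\kappa=-N\kappa$, which is an $r\times r$ Hurwitz matrix. Hence $O_q$ is exponentially stable.

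We turn to the second item. A minimally rigid set $B$ satisfies
\begin{equation}\label{eq:dof}
\sum_i(k-b_i)=k(k+1)/2 .
\end{equation}
If all $b_i\le k$ and two of the $b_i$'s vanish, then~\eqref{eq:dof} forces $k=3$ and $b_i=3$ at all the other vertices.

Suppose that $(D,q)$ is stabilizable, and take $B$ and the $W_i$'s from the first item. Then $B$ is rigid and $b_i=\dim W_i\le k$. If $D$ had two leaders, we would have $k=3$ and $W_i=\R^3$ at all the other vertices. The infinitesimal rotation about the line through the two leaders would then violate~\eqref{eq:criterion}.

Conversely, suppose that $D$ satisfies the stated condition. The rigid set contains a minimally rigid set $B$, with all $b_i\le k$. If two of the $b_i$'s vanish, then one of the two vertices is the tail of an arc $e\in E\setminus B$, because $D$ has at most one leader. The row of $e$ is a nonzero combination of the rows of $R_B$, so we can exchange some $e'\in B$ for $e$ and keep $B$ minimally rigid. After the exchange, the tails of $e$ and $e'$ have out-degrees $1$ and $2$ in $B$. We can thus assume that at most one $b_i$ vanishes. Proposition~\ref{pro:low} and the first item now show that $(D,q)$ is stabilizable. \qed

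\begin{remark}\label{rmk:O}
If the frames of the agents have no common handedness, then (A1) must hold for all orthogonal $\theta$. A reflection then shows that $u_i$ lies in the span of its arguments, whatever $d_i$ is. The first item of Theorem~\ref{thm:main} remains true with $U_i:=\Sp\{z_e(q)\mid e\in E_i^+\}$ for all $i$. The proof is the same, without the extra pulls.
\end{remark}

\section{On scalar gains and robustness}\label{sec:scalar}

Under~\eqref{eq:law}, an agent may respond to the error on one arc by moving along another. We now ask when the simpler law~\eqref{eq:scalar} suffices. We call $B$ a {\bf staircase} if, after relabeling the vertices, $b_i=\min\{i-1,k\}$ for all $i$. The first $k$ vertices need not be adjacent, and $B$ may contain cycles.

\begin{theorem}\label{thm:scalar}
Let $q$ be generic. In each of the following cases, there are real gains $\kappa_e$ for which $O_q$ is an exponentially stable orbit of~\eqref{eq:scalar}, and the arcs with nonzero gains form a minimally rigid set:
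\begin{enumerate}
\item $k\ge2$ and $E$ contains a minimally rigid staircase;
\item $k=2$ and $(D,q)$ is stabilizable.
\end{enumerate}
\end{theorem}

We identify each arc with its pull. Since we now need nested \emph{principal} minors of $M[E,E]$, we work directly in the flattened limit. Call $B$ {\bf flat-regular} if $b_i\le k$ for all $i$ and $\det\Phi_B\not\equiv0$. The proof of Theorem~\ref{thm:scalar} uses three facts.

\begin{lemma}\label{lem:flatdelete}
If $B$ is nonempty and flat-regular, then $B\setminus\{e\}$ is flat-regular for some $e\in B$.
\end{lemma}

\begin{proof}
The numbers $|B_i^-|$ and $b_i$ have the same sum. By the second item of Lemma~\ref{lem:flat}, there is thus a vertex $i$ with $|B_i^-|<b_i$. Fix a generic $p$. The projections of the vectors $z_e$, $e\in B_i^-$, onto $\R^{b_i-1}$ are independent. Hence there is a vector $w\in\R^{b_i}$ which is orthogonal to these $z_e$'s and whose $b_i$-th coordinate is $1$. Let $v$ have $w$ in the $i$-th block and zeros elsewhere. Then $\Phi_Bv$ vanishes outside $B_i^+$, and the coordinate $(i,b_i)$ of $v=\Phi_B^{-1}\Phi_Bv$ reads
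$$
1=\sum_{e\in B_i^+}\Phi_B^{-1}[(i,b_i),e]\;(\Phi_Bv)_e .
$$
So $\Phi_B^{-1}[(i,b_i),e]\ne0$ for some $e\in B_i^+$. By Cramer's rule, deleting the row $e$ and the column $(i,b_i)$ from $\Phi_B$ leaves a nonsingular matrix. This matrix is $\Phi_{B\setminus\{e\}}$.
\end{proof}

\begin{lemma}\label{lem:stair}
For generic $p$, the only $\tau\in T_p$ with $\tau_i\in\R^{i-1}$ for $i=1,\ldots,k$ is $\tau=0$. Consequently, a minimally rigid staircase is flat-regular.
\end{lemma}

\begin{proof}
Write $\tau_i=\Omega x_i+a$. The conditions form a square linear system in $(\Omega,a)$, with coefficients polynomial in $p$, so it suffices to treat one configuration. Let $x_1=0$, and let $x_{l+1}$ be the $l$-th coordinate vector for $1\le l<k$. The conditions then say that $a=0$ and that $\Omega$ vanishes below its diagonal. Hence $\Omega=0$. The last statement follows from $\ker R_B=T_p$.
\end{proof}

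\begin{proposition}\label{pro:coleader}
Let $k=2$, and let $B$ be minimally rigid, with $b_i=1$ at three vertices and $b_i=2$ at the others. Then $(B,B)$ is regular, and $B\setminus\{e\}$ is flat-regular for some $e\in B$.
\end{proposition}

The proof is given in Appendix~B.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
In the first case, let $B$ be the staircase. In the second case, Theorem~\ref{thm:main} gives a minimally rigid $B$ with all $b_i\le2$. By~\eqref{eq:dof}, it is either a staircase or as in Proposition~\ref{pro:coleader}. In all cases, the three facts above and the first item of Lemma~\ref{lem:flat} give an ordering $e_1,\ldots,e_r$ of $B$ for which all the leading principal minors of $M[B,B]$ are nonzero polynomials in $p$. They are then nonzero at $q$. We choose the gains on $B$ by Lemma~\ref{lem:FF}, and set the other gains to zero. The Jacobian of~\eqref{eq:scalar} is $-Y_B\kappa R_B$, whose nonzero eigenvalues are those of the $r\times r$ Hurwitz matrix $-M[B,B]\kappa$.
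\end{proof}

The second case of Theorem~\ref{thm:scalar} does not extend to $k=3$, because of self-propulsion:

\begin{example}\label{ex:nine}
Let $k=3$ and let $D$ be the digraph of Fig.~\ref{fig:nine}. Its arcs are $8\to9$; $i\to8$ and $i\to9$ for $i=1,3,5,7$; and $9\to i$, $i\to8$, $i\to i-1$ and $i\to i+1$ for $i=2,4,6$. The underlying graph is obtained from the triangle $\{1,8,9\}$ by joining each of $2,\ldots,7$ in turn to three earlier vertices. Hence $E$ is minimally rigid, with $r=21$. All the out-degrees lie between $1$ and $3$, so $(D,q)$ is stabilizable.

However, $x_9-x_8$ lies in $\Sp\{z_e\mid e\in E_i^+\}$ for every $i$. A nontrivial combination of the $21$ columns of $Y_E$ is therefore a translation. If each $u_i$ lies in the span of its arguments, then, as in Lemma~\ref{lem:lin}, the range of $J$ lies in that of $Y_E$. The map induced by $J$ on $\R^{27}/T_q$ then has rank at most $20$. Thus no scalar gains make $O_q$ exponentially stable, and by Remark~\ref{rmk:O}, a common handedness is necessary.
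\end{example}

We close with an application to undirected graphs. Under reciprocal laws, small mismatches between neighbors typically make a formation drift~\cite{MBMSA16}. It was shown in~\cite{CBB17} that a clique can cancel the drift by an offset which depends on the mismatch. Giving each distance to a single agent removes the cause of the drift, provided that the resulting directed formation can be stabilized. This is always possible.

\begin{theorem}\label{thm:robust}
Let $G$ be an undirected graph which is rigid in $\R^k$, and let $q$ be generic. There are an orientation $B$ of a minimally rigid spanning subgraph of $G$ and gains $\kappa_e$ with the following property. For all functions $h_e:\R_{\ge0}\to\R$ of sufficiently small ${\rm C}^1$-norm, the system
$$
\dot x_i=\sum_{e\in B_i^+}\big(\kappa_e\sigma_e+h_e(\|z_e\|)\big)z_e
$$
has an exponentially stable orbit of equilibria. This orbit is $O_q$ for $h=0$, and tends to $O_q$ as $h\to0$.
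\end{theorem}

\begin{proof}
Take a minimally rigid spanning subgraph of $G$. By Lemma~\ref{lem:stair}, the columns $(i,l)$, $l\le\min\{i-1,k\}$, of its rigidity matrix form a nonsingular square matrix. We use the standard correspondence between terms of such a determinant and orientations (cf.~\cite{WW83}). A nonzero term matches the edges with the columns, each edge being matched with a column $(i,l)$ of one of its endpoints $i$. Orienting the edge away from $i$ gives a staircase $B$. Let the gains $\kappa_e\neq0$ be given by Theorem~\ref{thm:scalar}, applied to the digraph $(V,B)$.

For small $h$, the function $g_e(s):=\frac12\kappa_e(s^2-\ell_e^2)+h_e(s)$ has a zero $\ell_e'$ close to $\ell_e$, and $\kappa_e':=g_e'(\ell_e')/\ell_e'$ is close to $\kappa_e$. Since $R_B(q)$ is onto, there is a configuration $p$ close to $q$ with $\|z_e(p)\|=\ell_e'$ for all $e\in B$. The orbit $O_p$ consists of equilibria. The nonzero eigenvalues of the Jacobian at $p$ are those of $-M[B,B](p)\diag(\kappa_e')$, which is Hurwitz by continuity.
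\end{proof}

\section{Conclusion}

We have characterized the digraphs over which a generic distance-based formation can be exponentially stabilized. The agents must be able to share a minimally rigid set of distances, and to respond to them along directions that cannot combine into a rigid motion. In dimensions two and three, this reduces to a condition on leaders and out-degrees which holds for all structurally persistent graphs.

The results are local. The gains are computed from the whole target, may be negative, and may differ widely in size, and we have not estimated the region of attraction. For $k\ge4$, we have not reduced~\eqref{eq:criterion} to a condition on out-degrees. For $k\ge3$, we have not determined exactly which digraphs without a minimally rigid staircase admit stabilizing scalar gains.

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{theorem}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
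\renewcommand{\thetheorem}{A.\arabic{theorem}}

This appendix contains the proofs of Propositions~\ref{pro:low} and~\ref{pro:coleader}. Both use the following lemma, and the fact that every $\tau\in T_q$ satisfies
\begin{equation}\label{eq:pair}
\langle x_i-x_j,\,\tau_i-\tau_j\rangle=0\qquad\text{for all } i,j.
\end{equation}

\begin{lemma}\label{lem:three}
Let $k=2,3$ and let $q$ be generic. Let $e_1,e_2,e_3$ be arcs of a minimally rigid set with distinct tails, labeled $1,2,3$. If $\tau\in T_q$ and $\tau_j\in\R z_{e_j}$ for $j=1,2,3$, then $\tau=0$.
\end{lemma}

\begin{proof}
Write $\tau_j=\alpha_jz_{e_j}$, with indices modulo $3$. By~\eqref{eq:pair},
$$
\alpha_j\langle z_{e_j},x_j-x_{j+1}\rangle+\alpha_{j+1}\langle z_{e_{j+1}},x_{j+1}-x_j\rangle=0,\qquad j=1,2,3.
$$
The determinant of this system is
\begin{equation}\label{eq:three}
\prod_{j=1}^3\langle z_{e_j},x_j-x_{j+1}\rangle+\prod_{j=1}^3\langle z_{e_j},x_j-x_{j-1}\rangle .
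\end{equation}
Each factor is a quadratic form $\langle x_i-x_{i'},x_l-x_{l'}\rangle$ with $i\ne i'$ and $l\neq l'$. Such a form either has rank $2k\ge4$, or is semidefinite of rank $k\ge2$, so it is irreducible over $\R$. Restricting it to the first coordinates shows that any nonzero multiple of it determines the multiset of undirected edges $\{ii',ll'\}$.

Let $\bar e_j$ be the undirected edge of $e_j$. If~\eqref{eq:three} vanished identically, then by unique factorization $\{\bar e_1,12\}$ would be one of $\{\bar e_1,13\}$, $\{\bar e_2,12\}$ and $\{\bar e_3,23\}$. The first is impossible. The second gives $\bar e_1=\bar e_2$, and hence two equal rows in a minimally rigid set. The third gives $\bar e_1=23$, although $1$ is an endpoint of $e_1$. Thus~\eqref{eq:three} is nonzero at $q$, and $\tau_1=\tau_2=\tau_3=0$. For $k\le3$, an infinitesimal rigid motion which vanishes at three non-collinear points is zero.
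\end{proof}

\subsection{Proof of Proposition~\ref{pro:low}}

Set $s_i:=k-b_i$, so that $\sum_is_i=\dim T_q$ by~\eqref{eq:dof}. Let $V_1:=\{i\mid b_i=d_i=1\}$ if $k=3$, and $V_1:=\varnothing$ if $k=2$. For $i\in V_1$, let $e_i\in B$ be the only arc leaving $i$. For $i\notin V_1$, we have $b_i=0$ or $U_i=\R^k$.

Let $F_i$ be the space of linear functionals on $T_q$ of the form $\tau\mapsto\langle w,\tau_i\rangle$, where $w\perp z_{e_i}$ if $i\in V_1$, and $w\in\R^k$ is arbitrary otherwise. Then $\dim F_i=2=s_i$ for $i\in V_1$, and $\dim F_i=k\ge s_i$ otherwise.

Suppose that we can pick $s_i$ functionals from each $F_i$ so that together they are independent. They then form a basis of the dual of $T_q$. Let $W_i$ be the orthogonal complement of the $s_i$ vectors $w$ picked at $i$. Then~\eqref{eq:criterion} holds. Moreover $W_i\subseteq U_i$, since $W_i=\R z_{e_i}$ for $i\in V_1$, and $W_i=\{0\}$ if $b_i=0$.

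By Rado's theorem~\cite{Rado42}, such a choice is possible if and only if
\begin{equation}\label{eq:rado}
\dim\sum_{i\in X}F_i\ \ge\ \sum_{i\in X}s_i\qquad\text{for all } X\subseteq V.
\end{equation}
This holds for $|X|\le1$. It also holds whenever $\tau=0$ is the only element of $T_q$ annihilated by all the $F_i$, $i\in X$. For $k=2$, this is the case as soon as $|X|\ge2$. We thus assume that $k=3$. Since $q$ is generic,
\begin{equation}\label{eq:nonorth}
\langle z_{e_i},x_i-x_j\rangle\ne0\qquad\text{for all } i\in V_1 \text{ and } j\ne i.
\end{equation}

Let $X=\{i,j\}$. The map $\tau\mapsto(\tau_i,\tau_j)$ has rank $5$, so~\eqref{eq:pair} is, up to a factor, the only linear relation between $\tau_i$ and $\tau_j$. If $i$ or $j$ is in $V_1$, then $F_i\cap F_j=\{0\}$ by~\eqref{eq:nonorth}, and~\eqref{eq:rado} follows. Otherwise, $\dim(F_i+F_j)=5$, while $s_i+s_j\le5$ because $b_i$ and $b_j$ do not both vanish.

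Let $|X|\ge3$, and let $\tau$ be annihilated by all the $F_i$, $i\in X$. Then $\tau_i\in\R z_{e_i}$ for $i\in X\cap V_1$, and $\tau_i=0$ for $i\in X\setminus V_1$. If $X\subseteq V_1$, then $\tau=0$ by Lemma~\ref{lem:three}. Otherwise, $\tau_j=0$ for some $j\in X\setminus V_1$, and then~\eqref{eq:pair} and~\eqref{eq:nonorth} give $\tau_i=0$ for all $i\in X\cap V_1$. So $\tau$ vanishes at three non-collinear points, and $\tau=0$. This proves~\eqref{eq:rado}. \qed

\subsection{Proof of Proposition~\ref{pro:coleader}}

We work at a generic configuration $q$. Label the three vertices $1,2,3$, and let $e_1,e_2,e_3$ be the arcs of $B$ leaving them. If $R_BY_B\,\alpha=0$, then $\tau:=Y_B\alpha$ lies in $T_q$ and $\tau_j\in\R z_{e_j}$ for $j=1,2,3$. By Lemma~\ref{lem:three}, $\tau=0$. The columns of $Y_B$ are independent, so $\alpha=0$. Hence $(B,B)$ is regular.

The kernel of $\Phi_B$ consists of the $\tau\in T_q$ whose second coordinate vanishes at the vertices $1,2,3$. The first coordinates of $x_1,x_2,x_3$ are distinct, so such a $\tau$ is a multiple of the translation $\tau^0$ given by $\tau^0_i=(1,0)$. Thus $\Phi_B$ has corank one. Let $\omega\in\R^B$ span its left kernel. The adjugate of $\Phi_B$ is a nonzero multiple of $\tau^0\omega^\top$. Deleting the row $e_j$ and the column $(j,1)$ from $\Phi_B$ gives $\Phi_{B\setminus\{e_j\}}$, whose determinant is therefore a nonzero multiple of $\omega_{e_j}$. It remains to show that $\omega_{e_j}\ne0$ for some $j$.

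Suppose, to the contrary, that $\omega$ is supported on $B':=B\setminus\{e_1,e_2,e_3\}$. The vector $R_B^\top\omega$ is nonzero, because the rows of $R_B$ are independent. It is orthogonal to $T_q$, and it vanishes outside the blocks $1,2,3$ because $\Phi_B^\top\omega=0$. Since a nondegenerate triangle is infinitesimally rigid, this vector is a combination of the rows of the edges $12$, $23$ and $31$. No arc of $B'$ has its tail in $\{1,2,3\}$. Hence $B'$ and these three edges form a simple graph $G'$ whose rigidity matrix has dependent rows.

By Laman's theorem~\cite{Laman70}, the rows of a graph are generically independent in the plane if and only if every set $X$ of at least two vertices spans at most $2|X|-3$ edges. Let $t:=|X\cap\{1,2,3\}|$. If $t\le1$, then the edges of $G'$ spanned by $X$ come from $B$, and the bound holds. If $t=2$ or $3$, we count the arcs of $B'$ by their tails, and find that $X$ spans at most
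$$
2(|X|-t)+\binom t2=2|X|-3
$$
edges of $G'$. The rows of $G'$ are thus independent, which is a contradiction. \qed

\end{document}
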